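\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\BIP}{\mathrm{BIP}}
\newcommand{\BIPo}{\mathrm{BIP}_{\aleph_1}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[The Baire Rado's Conjecture and a fragment of PFA]
{The Baire Rado's Conjecture and a fragment of PFA: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved from a supercompact cardinal that the strong Baire version of
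Rado's Conjecture is consistent with the forcing axiom for Baire Indestructibly
Proper posets. We give a short proof. We show that a countable support iteration
of proper forcings is still a countable support iteration, up to density, in any
extension that adds no $\omega$-sequences and keeps the iterands proper. The
usual preservation of properness then applies inside that extension, and no
further preservation theorem is needed. The argument gives the forcing axiom for
all proper posets whose properness survives Baire trees of size $\aleph_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
By a \emph{tree} we mean a rooted tree of height $\omega_1$ in which every node
has two incomparable extensions and every node of limit height is determined by
its predecessors. A tree is \emph{special} if it is a countable union of
antichains. It is \emph{Baire} if forcing with it, higher nodes being stronger,
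adds no $\omega$-sequence of ordinals.
\end{definition}

\begin{definition}
We consider three reflection principles.
\begin{enumerate}
\item $\RC$ (Rado's Conjecture): every nonspecial tree contains a nonspecial
subtree of size $\aleph_1$.
\item $\RC^B$: every Baire tree contains a nonspecial subtree of size $\aleph_1$.
\item $s\RC^B$: every Baire tree contains a Baire subtree of size $\aleph_1$.
\end{enumerate}
\end{definition}

Baire trees are nonspecial, so $\RC^B$ follows from each of the other two.
Todor\v{c}evi\'{c} \cite{TodRado} obtained a model of $\RC$ by collapsing a large
cardinal to $\omega_2$. Already $\RC^B$ contradicts $\mathrm{MA}_{\aleph_1}$
\cite{TodTrees}, so one asks how much of $\mathrm{PFA}$ can hold together with it.
Zhang \cite{Zhang} introduced the first of the following two classes for this
purpose.

\begin{definition}
A proper poset is \emph{Baire Indestructibly Proper} ($\BIP$) if it stays proper
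after forcing with any Baire tree. It is $\BIPo$ if it stays proper after forcing
with any Baire tree of size $\aleph_1$. For a class $\Gamma$ of posets,
$\MA(\Gamma)$ says that any $\aleph_1$ dense subsets of a poset in $\Gamma$ are
met by a single filter.
\end{definition}

\begin{theorem}[Zhang \cite{Zhang}]\label{zhang}
If there is a supercompact cardinal, then $s\RC^B+\MA(\BIP)$ holds in some
forcing extension.
\end{theorem}

As Zhang shows, $\MA(\BIP)$ refutes $\RC$, so the theorem separates $s\RC^B$ from
$\RC$. We prove it in the following form, which contains Theorem \ref{zhang}
because $\BIP\subseteq\BIPo$.

\begin{theorem}\label{main}
If there is a supercompact cardinal, then $s\RC^B+\MA(\BIPo)$ holds in some
proper forcing extension.
\end{theorem}

The difficulty is to show that a countable support iteration of such posets is
proper in an extension $W$ of $V$ by a Baire tree. In \cite{Zhang}, genericity
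over a countable model $M\in W$ is translated into a notion of
\emph{semi-strong genericity} in $V$, relative to families of dense sets closed
under certain operations. A version of Shelah's iteration theorem for
semi-strongly proper forcing \cite[Chapter IX]{Shelah} is proved for these
families, its hypotheses are verified by passing between the two universes, and
the conclusion is translated back.

We need none of these notions. We show instead that the iteration of $V$ is
\emph{dense} in the iteration computed in $W$, which is proper by the ordinary
iteration theorem. The reason for density is that, although a condition of the
second iteration may be new, the old $M$-generic conditions below it form a set
that lies in $V$.

The outline of the consistency proof is Zhang's. So is the observation that the
traces $D\cap M$ of dense sets belong to $V$, and so are Lemma \ref{easton} and
the successor case of Lemma \ref{key}. The closest earlier density statement that
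we know is due to Moore, Hru\v{s}\'{a}k and D\v{z}amonja \cite[Lemma 6.9]{MHD},
who commute an $\omega$-distributive forcing with a proper countable support
iteration of Borel posets. Claim \ref{project} was suggested by the approach of
Viale, Audrito and Steila \cite{VAS}, in which the largest generic conditions at
different stages project onto one another. The embedding arguments are the usual
ones of Baumgartner for $\mathrm{PFA}$ (see \cite[Section 24]{Cummings}) and of
Todor\v{c}evi\'{c} for $\RC$.

The rest of the paper has two parts.
\begin{itemize}
\item Section \ref{iterations} contains the density lemma and the iteration
theorem for $\BIP$ and $\BIPo$.
\item Section \ref{consistency} contains the proof of Theorem \ref{main}.
\end{itemize}

Before that, we prove a form of Easton's Lemma and list the textbook results to
be used. Note that an extension with no new $\omega$-sequences of ordinals has no
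new $\omega$-sequences of elements of $V$.

\begin{lemma}[Zhang \cite{Zhang}]\label{easton}
If $T$ is a Baire tree and $\Vdash_T$ ``$P$ is proper'', then
$\Vdash_P$ ``$T$ is Baire''.
\end{lemma}

\begin{proof}
Let $H\times G$ be generic for $T\times P$, and let $f\in V[H][G]$ be an
$\omega$-sequence of ordinals, with $P$-name $\dot f\in V[H]$. By properness and
density, $G$ contains an $(M,P)$-generic condition for some countable
$M\prec H(\lambda)$ of $V[H]$ with $P,\dot f\in M$. The set
$\{(p,n,\xi)\in M: p\Vdash \dot f(n)=\xi\}$ is a countable subset of $V$, so it
lies in $V$. Together with $G$ it determines $f$. Hence $f\in V[G]$.
\end{proof}

\begin{notation}
Posets are preorders with a greatest element, and $q\le p$ means that $q$ is
stronger. Iterands are taken to be separative: $q\le p$ iff
$q\Vdash p\in\dot G$. This can be arranged by redefining the order, which changes
neither the generic filters nor properness. Every stage of an iteration is then
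separative as well. As usual, the coordinates of conditions are drawn from a set
of names that represents all names for elements of the iterand. When an iteration
is recomputed in an outer model, we let this set include the old names. The
cardinal $\lambda$ in $H(\lambda)$ is always regular and sufficiently large.
\end{notation}

In the next two facts,
$\langle P_\alpha,\dot Q_\beta:\alpha\le\delta,\beta<\delta\rangle$ is a countable
support iteration of proper forcings.

\begin{fact}[Shelah's Properness Extension Lemma;
{\cite[Lemma 2.8]{Abraham}}]\label{extension}
Let $M\prec H(\lambda)$ be countable and contain the iteration, let
$\gamma\in M\cap\delta$, and let $q\in P_\gamma$ be $(M,P_\gamma)$-generic.
Suppose $\dot r$ is a $P_\gamma$-name and
\[
q\Vdash \dot r\in M\cap P_\delta\ \text{ and }\ \dot r\res\gamma\in\dot G_\gamma.
\]
Then there is an $(M,P_\delta)$-generic $q'$ with $q'\res\gamma=q$ and
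$q'\Vdash\dot r\in\dot G_\delta$. In particular, $P_\delta$ is proper.
\end{fact}

\begin{fact}[See {\cite[Section 5]{Baumgartner}} or \cite{Goldstern}]\label{factor}
If $\gamma<\delta$ and $G_\gamma\subseteq P_\gamma$ is generic, then in
$V[G_\gamma]$ the quotient $P_\delta/G_\gamma$ is forcing equivalent to the
countable support iteration of the posets $\dot Q_\beta$, $\gamma\le\beta<\delta$.
\end{fact}

\begin{fact}[Laver \cite{Laver}]\label{laver}
If $\kappa$ is supercompact, there is $\ell:\kappa\to V_\kappa$ with the following
property. For every set $x$ and cardinal $\nu$, there is an elementary
$j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\nu$,
${}^{\nu}M\subseteq M$ and $j(\ell)(\kappa)=x$.
\end{fact}

\section{Countable support iterations in $\omega$-distributive extensions}
\label{iterations}

\begin{lemma}[Key Lemma]\label{key}
Let $\langle P_\alpha,\dot Q_\beta:\alpha\le\delta,\beta<\delta\rangle\in V$ be a
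countable support iteration of proper forcings. Let $W$ be a generic extension of
$V$ with no new $\omega$-sequences of ordinals, and suppose that in $W$,
$\Vdash_{P_\alpha}$ ``$\dot Q_\alpha$ is proper'' for every $\alpha<\delta$.

Then $P_\delta$ is dense in $P^W_\delta$, the countable support iteration of the
same names computed in $W$. In particular, $P_\delta$ is proper in $W$.
\end{lemma}

\begin{proof}
We use induction on $\delta>0$. For $\alpha<\delta$, $P_\alpha$ is dense in
$P^W_\alpha$, so $\dot Q_\alpha$ can be read as a $P_\alpha^W$-name. Thus
$P^W_\delta$ is well defined, and in $W$ it is a countable support iteration of
proper forcings. It is proper there by Fact \ref{extension}. It contains
$P_\delta$ as a suborder, since forcing of atomic formulas is absolute. Given
$p\in P_\delta^W$, we must find a condition of $P_\delta$ below $p$.

Suppose $\delta=\alpha+1$. Every element of the last iterand has a name in $V$.
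So there are $q\in P_\alpha$ below $p\res\alpha$ and a name $\dot r\in V$ for an
element of $\dot Q_\alpha$ with $q\Vdash\dot r=p(\alpha)$. Then
$q^\frown\dot r\le p$.

If $\delta$ has uncountable cofinality in $V$, the same is true in $W$. Then the
support of $p$ is bounded, and the induction hypothesis applies.

In the remaining case, fix $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$. In
$W$, take a countable $M\prec H(\lambda)$ containing $p$, this sequence and both
iterations. Put
\[
E_n=\{q\in P_{\alpha_n}: q\le p\res\alpha_n
\text{ and $q$ is $(M,P_{\alpha_n})$-generic}\}.
\]
Each $E_n$ is open in $P_{\alpha_n}$, and $E_0=P_0=\{\emptyset\}$.

\begin{claim}\label{old}
The sequence $\langle E_n:n<\omega\rangle$ is in $V$. Moreover, if
$q\in P_{\alpha_n}$ forces that the generic filter meets $E_n$, then $q\in E_n$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\mathcal D_n$ consist of the sets $D\cap M$, for $D\in M$ dense in
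$P_{\alpha_n}$, together with the set
\[
X_n=\{r\in M\cap P_{\alpha_n}:r\le p\res\alpha_n\}.
\]
Then $q\in P_{\alpha_n}$ belongs to $E_n$ iff every member of $\mathcal D_n$ is
predense below $q$. Indeed, for the sets $D\cap M$ this is the definition of
genericity. If $X_n$ is predense below $q$, then $q\le p\res\alpha_n$ by
separativity. Conversely, if $q\in E_n$, then $X_n$ is predense below $q$, because
the conditions that extend $p\res\alpha_n$ or are incompatible with it form a
dense set in $M$.

This description gives the second assertion. It also gives the first: each
$\mathcal D_n$ is a countable family of countable subsets of $V$, so
$\langle\mathcal D_n:n<\omega\rangle\in V$, and predensity is absolute.
\end{proof}

\begin{claim}\label{project}
For every $q\in E_n$ there is $r\in E_{n+1}$ with $r\res\alpha_n\le q$.
\end{claim}

\begin{proof}[Proof of the Claim]
By the induction hypothesis, $q$ is also $(M,P^W_{\alpha_n})$-generic. Apply Fact
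\ref{extension} in $W$, with the check name for $p\res\alpha_{n+1}$. It gives an
$(M,P^W_{\alpha_{n+1}})$-generic $q'\le p\res\alpha_{n+1}$ with
$q'\res\alpha_n=q$. By the induction hypothesis again, there is
$r\in P_{\alpha_{n+1}}$ below $q'$, and any such $r$ works.
\end{proof}

Now work in $V$. Take a countable $N\prec H(\lambda)$ containing the iteration and
the sequences $\langle\alpha_n:n<\omega\rangle$ and $\langle E_n:n<\omega\rangle$.
We choose $(N,P_{\alpha_n})$-generic conditions $q_n\in E_n$ with
$q_{n+1}\res\alpha_n=q_n$, starting from $q_0=\emptyset$.

Given $q_n$, the set $\{r\res\alpha_n:r\in E_{n+1}\}$ belongs to $N$, and by Claim
\ref{project} it is dense below $q_n$. Since $q_n$ is $N$-generic, it forces that
the generic filter meets this set inside $N$. So by elementarity there is a name
$\dot r$ with
\[
q_n\Vdash \dot r\in N\cap E_{n+1}\ \text{ and }\
\dot r\res\alpha_n\in\dot G_{\alpha_n}.
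\]
Fact \ref{extension} gives an $(N,P_{\alpha_{n+1}})$-generic $q_{n+1}$ with
$q_{n+1}\res\alpha_n=q_n$ which forces $\dot r$ into the generic filter. By Claim
\ref{old}, $q_{n+1}\in E_{n+1}$.

The union $q=\bigcup_n q_n$ lies in $V$ and has countable support, so
$q\in P_\delta$. As $q\res\alpha_n\le p\res\alpha_n$ for all $n$, we have
$q\le p$.
\end{proof}

\begin{theorem}\label{iteration}
The classes $\BIPo$ and $\BIP$ are closed under countable support iteration.
\end{theorem}

\begin{proof}
Let $P_\delta$ be an iteration of $\BIPo$ forcings. All its stages are proper. Fix
a Baire tree $T$ of size $\aleph_1$. We show by induction on $\delta$ that
$\Vdash_T$ ``$P_\delta$ is proper''.

Let $\alpha<\delta$ and let $H\times G_\alpha$ be generic for $T\times P_\alpha$.
By the induction hypothesis and Lemma \ref{easton}, $T$ is a Baire tree of size
$\aleph_1$ in $V[G_\alpha]$. So the iterand $Q_\alpha$ is proper in
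$V[G_\alpha][H]=V[H][G_\alpha]$. Hence Lemma \ref{key} applies to $W=V[H]$, and
$P_\delta$ is proper in $V[H]$.

For $\BIP$, delete the references to the size of $T$.
\end{proof}

\section{Consistency of $s\RC^B+\MA(\BIPo)$}\label{consistency}

Whether a given tree is Baire is decided in $H(\theta)$ for all sufficiently large
$\theta$, and so is the properness of a given poset. Every tree of size $\aleph_1$
has a copy in $H(\omega_2)$, so the same goes for membership in $\BIPo$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be supercompact and let $\ell$ be as in Fact \ref{laver}. Let
$P_\kappa$ be the countable support iteration in which $\dot Q_\alpha$ is
$\ell(\alpha)$, made separative, whenever $\ell(\alpha)$ is a $P_\alpha$-name
forced to be a $\BIPo$ poset, and is trivial otherwise. Then $P_\kappa$ is proper,
$P_\alpha\in V_\kappa$ for $\alpha<\kappa$, and $P_\kappa$ is the direct limit of
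these stages. Let $G\subseteq P_\kappa$ be generic.

Consider any $\BIPo$ poset $Q$ of $V[G]$, and choose a name $\dot Q$ for it which
every condition forces to be $\BIPo$. Let $\theta$ be regular and as large as we
wish. Take $j:V\to M$ from Fact \ref{laver} with $x=\dot Q$ and $\nu=|H(\theta)|$.
The first $\kappa$ stages of $j(P_\kappa)$ form $P_\kappa$, and the extensions of
$V$ and $M$ by any $P_\kappa$-generic have the same $H(\theta)$. So $\dot Q$ is
forced to be $\BIPo$ over $M$ too, and it is the iterand of $j(P_\kappa)$ at stage
$\kappa$.

Extend $G$ to a $V$-generic $G*g*K$ for $j(P_\kappa)$, where $g$ is the generic at
stage $\kappa$. For $p\in G$, the condition $j(p)$ is $p$ followed by trivial
coordinates. Hence $j$ lifts to an elementary embedding
\[
j:V[G]\to M[G][g][K]
\]
with critical point $\kappa>\omega_1$. We have:
\begin{enumerate}
\item $H(\theta)^{M[G]}=H(\theta)^{V[G]}$ and $j\res\theta\in M$;
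\item $g$ is $Q$-generic over $V[G]$;
\item $K$ is generic over $M[G][g]$ for a $\BIPo$ poset of that model.
\end{enumerate}
The last item follows from Fact \ref{factor} in $M$ and Theorem \ref{iteration} in
$M[G][g]$.

\smallskip
\emph{$\MA(\BIPo)$ holds in $V[G]$.} Let $Q$ be $\BIPo$, with an ordinal as its
underlying set, and let $\vec D=\langle D_\xi:\xi<\omega_1\rangle$ be a sequence
of dense subsets of $Q$. Take $j$ as above. By (1), $j''g\in M[G][g][K]$. By (2),
the filter on $j(Q)$ that it generates meets every term of
$j(\vec D)=\langle j(D_\xi):\xi<\omega_1\rangle$. By elementarity, some filter on
$Q$ in $V[G]$ meets every $D_\xi$.

\smallskip
\emph{$s\RC^B$ holds in $V[G]$.} Let $T=(\mu,<_T)$ be a Baire tree, and let
$Q=\mathrm{Coll}(\omega_1,\mu)$. This poset stays countably closed after forcing
with any Baire tree, so it is $\BIP$. Take $j$ as above, with $\theta$ large enough
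for $T$. By (1), $T$ is a Baire tree of $M[G]$, and $Q$ is countably closed, hence
$\BIP$, in that model as well. By Lemma \ref{easton}, $T$ is Baire in $M[G][g]$,
where it has size $\aleph_1$. By (3) and Lemma \ref{easton}, it is still a Baire
tree of size $\aleph_1$ in $M[G][g][K]$. In this model, $j\res\mu$ is an
isomorphism of $T$ onto a subtree of $j(T)$. So $j(T)$ has a Baire subtree of size
$\aleph_1$, and by elementarity so does $T$ in $V[G]$.
\end{proof}

\begin{remark}
Iterating $\BIPo$ rather than $\BIP$ posets is what makes it immediate that
$\dot Q$ is used at stage $\kappa$ of $j(P_\kappa)$. The definition of $\BIP$
quantifies over arbitrarily large trees, and agreement on $H(\theta)$ does not by
itself transfer that property from $V[G]$ to $M[G]$. Small trees suffice for
$s\RC^B$ because the tree to be reflected is first collapsed to size $\aleph_1$.
\end{remark}

\end{document}
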